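\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title[A short proof for measure potentials]{A short proof of the semiclassical weighted estimate for measure potentials on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted estimate of Larra\'in-Hubach and Shapiro for $P = -h^2\partial_x^2 + V$, where $V$ is a finite signed measure on $\R$. We write a pointwise energy as the difference of two quantities, whose derivatives contain the imaginary part of the spectral parameter only with a favorable sign. Integrating one from $-\infty$ and the other from $+\infty$, and applying Gronwall's inequality, gives an $L^1 \to L^\infty$ bound. This bound survives mollification, so point masses need no separate treatment. The weighted estimate follows by Cauchy--Schwarz, with a smaller constant than the original.
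\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{intro section}

This note concerns a priori estimates at positive energy for the operator
\begin{equation*}
P = P(h) := -h^2 \partial_x^2 + V, \qquad h > 0,
\end{equation*}
where $V$ is a real, finite signed Borel measure on $\R$. We write $\|V\| := |V|(\R)$ for its total variation, and use primes for derivatives in $x$. We identify each $u \in H^1(\R)$ with its bounded continuous representative. Then $uV$ is a complex measure, and $Pu := -h^2u'' + uV$ is a distribution. All constants below are explicit, so $V$ and the energy $E$ are free to depend on $h$.

Our aim is a simpler proof of the main theorem of Larra\'in-Hubach and Shapiro \cite[Theorem 1.1]{lash24}. We obtain it in the following slightly stronger form.

\begin{theorem} \label{weighted thm}
Let $\delta, E, h > 0$ and $\ep \in \R$. If $u \in H^1(\R)$, and $(P - E - i\ep)u$ is a function for which the right side of \eqref{weighted est} is finite, then
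\begin{equation} \label{weighted est}
\int_\R (|x|+1)^{-1-\delta}\big(E|u|^2 + |hu'|^2\big)dx \le C_0 \int_\R (|x|+1)^{1+\delta}|(P - E - i\ep)u|^2dx,
\end{equation}
where
\begin{equation} \label{C0}
C_0 := \frac{64}{\delta^2h^2}\exp\Big(\frac{2\|V\|}{E^{1/2}h}\Big).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{lash24}, the estimate \eqref{weighted est} is stated for $|\ep| \le 1$ and for $u$ in
\begin{equation*}
\D := \{u \in H^1(\R) : u' \in L^\infty(\R), \ Pu \in L^2(\R)\},
\end{equation*}
with the constant\footnote{The formula for $C$ in the arXiv version of \cite{lash24} has an unmatched parenthesis. We use only the last summand, which is present wherever that parenthesis is closed.}
\begin{equation*}
C = e^{C_1}\Big(\frac{4}{h^2} + \frac{2}{h} + \frac{1}{Eh^2}\Big(2 + 2E + \frac{\|V\|^2}{h^2}\Big)^2e^{C_1}\Big), \qquad C_1 = \frac{2}{\delta} + \frac{\|V\|}{E^{1/2}h}.
\end{equation*}
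Since $(2+2E)^2 \ge 16E$ and $e^{2/\delta} \ge 2/\delta$, we have $C \ge 16h^{-2}e^{2C_1} \ge C_0$. Thus Theorem \ref{weighted thm} contains \cite[Theorem 1.1]{lash24}, including its constant, for all values of the parameters.
\end{remark}

The weights enter only at the last step, in Section \ref{weighted section}. There we deduce Theorem \ref{weighted thm} from a translation invariant bound.

\begin{theorem}[pointwise estimate] \label{pointwise thm}
Let $E, h > 0$ and $\ep \in \R$. If $u \in H^1(\R)$ and $(P - E - i\ep)u \in L^1(\R)$, then, almost everywhere on $\R$,
\begin{equation} \label{pointwise est}
E|u|^2 + |hu'|^2 \le \frac{16}{h^2}\exp\Big(\frac{2\|V\|}{E^{1/2}h}\Big)\|(P - E - i\ep)u\|_{L^1}^2.
\end{equation}
\end{theorem}

The operator $P$ is self-adjoint on $L^2(\R)$ with domain $\D$ \cite[Lemma 3.1]{lash24}. Our proofs of the two theorems do not use this fact. As in \cite{lash24}, it allows us to read \eqref{weighted est} as a spectral statement.

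\begin{corollary}
No $E > 0$ is an eigenvalue of $(P,\D)$. Moreover, for $\delta, E, h > 0$ and $\ep \in \R \setminus \{0\}$,
\begin{equation} \label{resolv est}
\big\|(|x|+1)^{-\frac{1+\delta}{2}}(P - E - i\ep)^{-1}(|x|+1)^{-\frac{1+\delta}{2}}\big\|_{L^2 \to L^2} \le \frac{8}{\delta E^{1/2}h}\exp\Big(\frac{\|V\|}{E^{1/2}h}\Big).
\end{equation}
\end{corollary}

Exponential bounds of the type \eqref{resolv est} originate in the work of Burq \cite{bu98, bu02} on operators with smooth coefficients. Their proof by spherical energies goes back to Cardoso and Vodev \cite{cavo02}. On the line, Datchev and Shapiro \cite{dash20} treated $V \in L^1(\R)$. Measure potentials were admitted in \cite{lash24}, and magnetic and long range terms were added in \cite{lashmag}.

The proof in \cite{lash24} differentiates the product of $E|u|^2 + |hu'|^2$ with a weight, using the calculus of functions of bounded variation. Most of its length goes to two difficulties. The first comes from the point masses of $V$. These are separated from the rest of $V$ and compensated by a family of weights built from Gaussians, whose limit is then computed at each mass. The second is the error $\ep\int|uu'|dx$, which is removed by global $L^2$ estimates for $u'$ and $u$ and several absorption arguments.

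To avoid the second difficulty, we change the energy. Take $h = 1$ and $\ep \ge 0$, and write $E + i\ep = k^2$, with $k = a + ib$, $a > b \ge 0$. We use
\begin{equation} \label{intro F}
F := |u' - bu|^2 + a^2|u|^2 = |u' + iku|^2 - 2a\imag(\overline{u}u'),
\end{equation}
which is the usual energy when $\ep = 0$. The terms that $\ep$ contributes to the derivatives of $|u' + iku|^2$ and $\imag(\overline{u}u')$ are both nonpositive. If we integrate the first derivative over $(-\infty,x)$ and the second over $(x,\infty)$, we may discard both terms in bounding $F(x)$ from above. This is done in Section \ref{integrable section}, for integrable $V$. The first difficulty then disappears as well: in Section \ref{measure section} we mollify $u$ and $V$ together, and the resulting error tends to zero in $L^1(\R)$, whether or not $V$ has point masses.

Several of our ingredients come from earlier work. The closest in method is that of Burq and Planchon \cite[Section 1]{bupl06}. They proved $L^1 \to L^\infty$ resolvent bounds for divergence form operators on the line with a coefficient of bounded variation, by smoothing the coefficient and applying Gronwall's inequality to a pointwise energy. We follow the same outline. However, like \cite{dash20, lash24}, they control the error in $\ep$ through $L^2$ estimates, and they remove the smoothing by strong resolvent convergence. The quantity $u' + iku$, with $k$ complex, is the radiation condition term familiar from Ikebe and Sait\=o \cite{iksa72}. The identity for the current $\imag(\overline{u}u')$ is classical; see \cite{rota15} for its use in quantitative resolvent bounds. Our mollification step is an elementary case of the commutator argument of Friedrichs \cite{fr44}. What we add is the two-sided integration of \eqref{intro F}, and the observation that the resulting bound passes directly to measures. No result from these papers is used in the proofs of Theorems \ref{weighted thm} and \ref{pointwise thm}.

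\section{Pointwise estimate for $V$ integrable} \label{integrable section}

In this section we prove \eqref{pointwise est} in a case where ordinary calculus applies.

\begin{lemma} \label{integrable lemma}
Let $V \in L^1(\R;\R)$, $E > 0$, and $\ep \ge 0$. Suppose that $u \in H^2(\R)$ and that $f := -u'' + (V - E - i\ep)u$ belongs to $L^1(\R)$. Then
\begin{equation*}
\sup_\R \big(E|u|^2 + |u'|^2\big) \le 16\exp\big(2E^{-1/2}\|V\|_{L^1}\big)\|f\|_{L^1}^2.
\end{equation*}
\end{lemma}

\begin{proof}
Write $E + i\ep = k^2$, where $k = a + ib$ and $a > b \ge 0$, so that $E = a^2 - b^2$. Put
\begin{equation*}
v := u' + iku, \qquad J := \imag(\overline{u}u'), \qquad F := |u' - bu|^2 + a^2|u|^2, \qquad M := \sup_\R\, (2F)^{1/2}.
\end{equation*}
Because $u \in H^2(\R)$, the functions $v$, $J$, and $F$ are locally absolutely continuous and tend to zero at $\pm\infty$. In particular $M < \infty$. From $v = (u' - bu) + iau$ we obtain
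\begin{equation} \label{algebra}
|v|^2 = F + 2aJ, \qquad 2|\real(\overline{u}v)| \le 2|u||u' - bu| \le a^{-1}F, \qquad \max(|v|, a|u|) \le M.
\end{equation}

The equation for $u$ reads $v' = ikv + Vu - f$. Since $V$ is real and $b, \ep \ge 0$, we have, almost everywhere,
\begin{align}
(|v|^2)' &= -2b|v|^2 + 2V\real(\overline{u}v) - 2\real(\overline{v}f) \le a^{-1}|V|F + 2M|f|, \label{v prime} \\
2aJ' &= 2a\imag(\overline{u}u'') = -2a\ep|u|^2 - 2a\imag(\overline{u}f) \le 2M|f|. \label{J prime}
\end{align}
Integrate \eqref{v prime} over $(-\infty,x)$, integrate \eqref{J prime} over $(x,\infty)$, and add. By the first relation in \eqref{algebra},
\begin{equation*}
F(x) = |v(x)|^2 - 2aJ(x) \le 2M\|f\|_{L^1} + a^{-1}\int_{-\infty}^x |V(y)|F(y)dy, \qquad x \in \R.
\end{equation*}
Gronwall's inequality gives $M^2/2 = \sup F \le 2M\|f\|_{L^1}\exp(a^{-1}\|V\|_{L^1})$. As $a \ge E^{1/2}$, it follows that
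\begin{equation*}
M \le 4\exp\big(E^{-1/2}\|V\|_{L^1}\big)\|f\|_{L^1}.
\end{equation*}
This proves the lemma, because $b < a$ implies
\begin{equation*}
E|u|^2 + |u'|^2 \le (a^2 - b^2)|u|^2 + 2|u' - bu|^2 + 2b^2|u|^2 \le 2F \le M^2. \qedhere
\end{equation*}
\end{proof}

\section{Pointwise estimate for $V$ a measure} \label{measure section}

We now remove the extra regularity assumed of $u$ and $V$ in Lemma \ref{integrable lemma}.

\begin{proof}[Proof of Theorem \ref{pointwise thm}]
Replacing $(u,\ep)$ by $(\overline{u},-\ep)$ if necessary, we may assume $\ep \ge 0$. We may also assume $h = 1$: the general case follows by applying that case with $h^{-2}V$, $h^{-2}E$, $h^{-2}\ep$ in place of $V$, $E$, $\ep$, and multiplying by $h^2$. Set $f := (P - E - i\ep)u$.

For $\eta > 0$, choose $\rho_\eta \in C_0^\infty((-\eta,\eta))$ with $\rho_\eta \ge 0$ and $\int \rho_\eta dx = 1$. Then $u_\eta := \rho_\eta * u$ belongs to $H^2(\R)$, and $V_\eta := \rho_\eta * V$ is a real function with $\|V_\eta\|_{L^1} \le \|V\|$. Convolving the equation for $u$ with $\rho_\eta$ gives
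\begin{equation*}
-u_\eta'' + (V_\eta - E - i\ep)u_\eta = \rho_\eta * f + r_\eta,
\end{equation*}
where
\begin{equation*}
r_\eta(x) := \big(V_\eta u_\eta - \rho_\eta * (uV)\big)(x) = \int_\R \rho_\eta(x-y)\big(u_\eta(x) - u(y)\big)dV(y).
\end{equation*}
When $|x - y| \le \eta$, the number $u_\eta(x)$ is an average of values $u(t)$ with $|t - y| \le 2\eta$. For such $t$, Cauchy--Schwarz gives $|u(t) - u(y)| \le (2\eta)^{1/2}\|u'\|_{L^2}$. Hence, by Tonelli's theorem,
\begin{equation*}
\|r_\eta\|_{L^1} \le (2\eta)^{1/2}\|u'\|_{L^2}\|V\| \to 0, \qquad \text{as } \eta \to 0^+.
\end{equation*}
By Lemma \ref{integrable lemma} and $\|\rho_\eta * f\|_{L^1} \le \|f\|_{L^1}$,
\begin{equation*}
E|u_\eta|^2 + |u_\eta'|^2 \le 16\exp\big(2E^{-1/2}\|V\|\big)\big(\|f\|_{L^1} + \|r_\eta\|_{L^1}\big)^2.
\end{equation*}
Since $u_\eta \to u$ in $H^1(\R)$, the left side tends to $E|u|^2 + |u'|^2$ almost everywhere along some sequence $\eta \to 0^+$. This yields \eqref{pointwise est}.
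\end{proof}

\section{Weighted estimate} \label{weighted section}

It remains to insert the weights.

\begin{proof}[Proof of Theorem \ref{weighted thm}]
Set $f := (P - E - i\ep)u$. Since $\int_\R (|x|+1)^{-1-\delta}dx = 2/\delta$, Cauchy--Schwarz gives
\begin{equation} \label{CS}
\|f\|_{L^1}^2 \le \frac{2}{\delta}\int_\R (|x|+1)^{1+\delta}|f|^2dx < \infty,
\end{equation}
so Theorem \ref{pointwise thm} applies. Multiplying \eqref{pointwise est} by $(|x|+1)^{-1-\delta}$ and integrating, we find
\begin{equation*}
\int_\R (|x|+1)^{-1-\delta}\big(E|u|^2 + |hu'|^2\big)dx \le \frac{32}{\delta h^2}\exp\Big(\frac{2\|V\|}{E^{1/2}h}\Big)\|f\|_{L^1}^2.
\end{equation*}
Together with \eqref{CS}, this is \eqref{weighted est} with the constant \eqref{C0}.
\end{proof}

\end{document}
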